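\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{techlemma}{Technical Lemma}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{(#1)} \itshape}{\par\medskip}

\begin{document}

\begin{center}
{\Large\textbf{\textsf{On the consistency of isolation forests}}}
\end{center}
\begin{center}
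Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Isolation forests rank observations by the average depth at which random cuts isolate them. They are a standard tool for anomaly detection, but the limit of this ranking has not been identified beyond dimension one. We identify it in every dimension, for the unmodified algorithm, with or without its height limit. For a density $f$ with compact support $S$, the centered depth converges to $2\log f+g(\cdot,S)$, up to a constant, where $g$ depends on the support only and is explicit for a box. As a result, every such support carries a smooth density for which the ranking is inconsistent, and on the cube the order can be completely reversed. For Gaussian and similar tails, the term $g$ flattens out and the ranking is consistent. In dimension at least two, these results require no subsampling, even when every leaf holds a single point. Finally, finite forests approach the infinite one in mean square exactly when the number of trees grows faster than the logarithm of the subsample size.
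\end{abstract}

\section{Introduction}

Isolation forests (Liu et al., 2008, 2012) are an ensemble method for unsupervised anomaly detection. Each tree cuts a subsample at random, along the coordinate axes, until its points are separated from one another. An observation that ends up close to the root on average is declared anomalous. No criterion is optimized and no distance is computed, so the method is very fast. It is part of the main software libraries (Pedregosa et al., 2011) and has given rise to many variants (e.g., Hariri et al., 2021).

In statistical terms, anomalies are the points where the density $f$ of the data is low, and an optimal anomaly score orders the points as $f$ does (Cl\'emen\c{c}on and Thomas, 2018). The first question to ask about isolation forests is therefore whether their ranking converges, and whether the limit is the ranking by $f$. Experiments suggest that depth is related to density, but they also reveal geometric artifacts (Hariri et al., 2021).

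Existing theory answers this question only in part. Morales et al.\ (2020) study the convergence in the number of trees for a fixed sample, and Buschj\"ager et al.\ (2022) analyze a modified algorithm. Pelletier (2024) derives an expression for the infinite forest and shows that, for large samples, the score acts as a detector of the support. This first-order limit does not order the points inside the support. The closest results concern fully grown trees on the real line. There, Zheng et al.\ (2026) obtain an exact formula for the mean depth and separate a density term from a position term. Jain et al.\ (2026) correct the additive constants for compactly supported laws and study the fluctuations caused by the spacings next to the query point. These formulas rely on the ordering of the line. To our knowledge, the limit of the ranking has remained open in every dimension $d\geq2$.

This paper determines the limit in any dimension, both for fully grown trees and for the height-limited trees used by default. Let $H_{\infty,n}$ be the mean path length of a forest built on subsamples of size $a_n\to\infty$. When $f$ has compact support $S$, we prove that
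\[
H_{\infty,n}(\bx)=2\log a_n+\text{constant}+2\log f(\bx)+g(\bx,S)+o(1),
\]
where $g(\cdot,S)$ does not involve $f$ and is never constant. Isolation forests are thus inconsistent in general. When $f$ has Gaussian-like tails, we prove instead that $H_{\infty,n}(\bx)-H_{\infty,n}(\by)$ tends to $2\log(f(\bx)/f(\by))$, which gives consistency. We also find how many trees are needed for a finite forest to share these limits.

Our approach comes from the work of Scornet (2016) on regression forests. He shows that, after $k$ uniform cuts of $[0,1]$, the points $0$ and $x$ are connected with probability $1-x\sum_{j<k}(-\log x)^j/j!$. In other words, the logarithm of the length of the cell of $0$ is a random walk with exponential steps. He studies data-driven trees by comparing their first cuts with those of a theoretical tree, and he explains the consistency of a forest of inconsistent trees by the fact that no observation is connected too often to the query point. We use all three ideas. The first one extends to a potential, defined for any point of any box, which drops by a standard exponential variable at each cut. This converts depth into log-volume, and hence into log-density.

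Section 2 fixes the notation. Section 3 compares finite and infinite forests, Section 4 contains the limit theorems, and Section 5 gathers the proofs.

\section{Notation}

We observe a sample $\cD_n=(\bX_1,\dots,\bX_n)$ of independent vectors with density $f$ on $\R^d$. We write $S$ for the support of their law, $S^\circ$ for its interior, and $\nu(A)=\int_Af$. Norms and diameters in $\R^d$ refer to the supremum norm, and boxes have their sides parallel to the axes.

An isolation tree is built on a subsample $\cX$ of $a_n$ points, drawn from $\cD_n$ without replacement. We always assume that $a_n\to\infty$, and $a_n=n$ is allowed. The root cell is $\R^d$. A cell holding at least two points of $\cX$ is split as follows: a coordinate is chosen uniformly, and the cut is uniform between the smallest and the largest value of this coordinate among these points. A \emph{fully grown} tree is split until each leaf holds one point. A \emph{height-limited} tree also stops at depth $\lceil\log_2a_n\rceil$, as in Liu et al.\ (2008) and in scikit-learn.

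Let $\Theta$ denote all the randomness of a tree, subsampling included. If the leaf of $\bx$ holds $N$ points, the path length of $\bx$ is
\[
h_n(\bx,\Theta)=(\text{depth of the leaf})+c(N),\qquad c(N)=2\sum_{i=2}^N\frac1i .
\]
Note that $c(0)=c(1)=0$ and $c(N)=2\log N+\text{constant}+O(1/N)$. With $\Theta_1,\dots,\Theta_M$ independent copies of $\Theta$, the finite and infinite forests are
\[
H_{M,n}(\bx)=\frac1M\sum_{m=1}^Mh_n(\bx,\Theta_m),\qquad H_{\infty,n}(\bx)=\E[h_n(\bx,\Theta)\mid\cD_n].
\]
The usual anomaly score $2^{-H(\bx)/c(a_n)}$ is a decreasing function of $H$, so it is enough to study $H$. We measure the quality of the ranking by
\[
R(H)=\P\big[f(\bX)<f(\bX'),\ H(\bX)\geq H(\bX')\big]\in[0,1/2],
\]
where $\bX,\bX'$ are two new independent observations. A forest is \emph{consistent} if this risk tends to zero as $n\to\infty$.

\section{Finite and infinite isolation forests}

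We consider two families of distributions.

\begin{hyp}{H1}
The density $f$ is bounded, and $S$ is compact with a boundary of Lebesgue measure zero. On $S^\circ$, $f$ is positive and locally H\"older continuous.
\end{hyp}

\begin{hyp}{H2}
The density $f$ is locally H\"older continuous on $\R^d$, and there exist $b,p>0$ such that, for all $\bz\in\R^d$,
\[
b^{-1}\exp(-b\|\bz\|^p)\leq f(\bz)\leq b\exp(-\|\bz\|^p/b).
\]
\end{hyp}

Under (H1), the support need not be convex or connected. Assumption (H2) covers nondegenerate Gaussian laws, their finite mixtures, and products of Laplace or logistic laws. In that case $S^\circ=\R^d$.

We shall see that the ranking is decided by terms of order one in $H_{\infty,n}$. A finite forest must therefore approximate $H_{\infty,n}$ up to $o(1)$, and the next theorem says when it does.

\begin{theorem}\label{th:finite}
Assume (H1) or (H2), and let $\bx\in S^\circ$. Put $v_n=\log_2a_n$ for height-limited trees and $v_n=2\log a_n$ for fully grown trees. Then, uniformly in $M\geq1$,
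\[
\E\big[(H_{M,n}(\bx)-H_{\infty,n}(\bx))^2\big]=(1+o(1))\,\frac{v_n}{M}.
\]
\end{theorem}

Thus the Monte Carlo error vanishes in $\mathbb L^2$ if and only if $M/\log a_n\to\infty$. Under this condition, all the results of the next section hold with $H_{M,n}$ in place of $H_{\infty,n}$.

\section{Consistency of isolation forests}

We first define the geometric term. Let $K\subset\R^d$ be bounded and let $\bx$ be an interior point of $K$. The \emph{$K$-path} of $\bx$ is its sequence of cells in an isolation tree grown on the set $K$ instead of a finite sample. Precisely, $A_0=\R^d$, and $B_t$ is the smallest closed box containing $K\cap A_t$. At step $t+1$, a coordinate $J_{t+1}$ is chosen uniformly, the cut is uniform on the corresponding side of $B_t$, and $A_{t+1}$ is the open part of $A_t$ that contains $\bx$. When $K$ is a box, this is the path of $\bx$ in the uniform tree of Scornet (2016). We set
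\begin{equation}\label{eq:g}
g(\bx,K)=\lim_{t\to\infty}\big(t+2\,\E[\log\vol(B_t)]\big).
\end{equation}

\begin{lemma}\label{lem:g}
The limit \eqref{eq:g} exists, is finite, and is continuous in $\bx$ on the interior of $K$. If $B_0=\prod_j[\alpha_j,\beta_j]$, then
\[
g(\bx,K)\leq2d+\sum_{j=1}^d\log\big((x_j-\alpha_j)(\beta_j-x_j)\big),
\]
with equality when $K$ is a box.
\end{lemma}

The subsample size is restricted in one case only.

\begin{hyp}{H3}
If $d=1$ and the trees are fully grown, then $a_n(\log\log a_n)^2/n\to0$.
\end{hyp}

We let $\kappa=0$ for height-limited trees. For fully grown trees, $\kappa$ is the constant $\kappa_d$ of Technical Lemma \ref{tl:mean}, which depends only on $d$.

\begin{theorem}\label{th:compact}
Assume (H1) and (H3). Then, for all $\bx\in S^\circ$,
\[
H_{\infty,n}(\bx)-c(a_n)\ \longrightarrow\ \kappa+2\log f(\bx)+g(\bx,S)\qquad\text{in }\mathbb L^2 .
\]
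\end{theorem}

For fully grown trees on an interval, these are the density and position terms of Zheng et al.\ (2026) and Jain et al.\ (2026). In general, Theorem \ref{th:compact} shows that the forest orders points according to $f^2e^{g(\cdot,S)}$ rather than $f$.

\begin{corollary}\label{cor:incons}
Assume (H3).
\begin{enumerate}
\item[(i)] Let $S$ be a nonempty compact set, equal to the closure of its interior, whose boundary has measure zero. There is a density with support $S$, infinitely differentiable and bounded away from $0$ and $\infty$ on $S$, for which $\liminf_nR(H_{\infty,n})>0$.
\item[(ii)] If $S=[0,1]^d$ and $f(\bx)$ is proportional to $\big(1+\prod_jx_j(1-x_j)\big)^{-1/2}$ on $S$, then $R(H_{\infty,n})\to1/2$.
\end{enumerate}
\end{corollary}

In case (ii), almost every pair of points is asymptotically put in the wrong order. The defect is easily repaired when $S$ is a box: by Lemma \ref{lem:g}, subtracting $\sum_j\log((x_j-\alpha_j)(\beta_j-x_j))$ from the path length gives a consistent ranking. With light tails on the whole space, no correction is needed.

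\begin{theorem}\label{th:tails}
Assume (H2) and (H3). Then, for all $\bx,\by\in\R^d$,
\[
H_{\infty,n}(\bx)-H_{\infty,n}(\by)\ \longrightarrow\ 2\log\frac{f(\bx)}{f(\by)}\qquad\text{in }\mathbb L^2 .
\]
In particular, $R(H_{\infty,n})\to0$.
\end{theorem}

The reason is that the data spread over a region of size $(\log a_n)^{1/p}$. At that scale, any two fixed points occupy the same position, so their geometric terms cancel.

Observe that, for $d\geq2$, both theorems hold for fully grown trees built on the whole sample. The trees end in cells of very different shapes, and two of them rarely use the same neighbors of $\bx$. This effect is known for regression forests (Lin and Jeon, 2006; Arnould et al., 2023). It is absent on the line, where subsampling takes its place, as in Scornet (2016).

Our results are asymptotic in $a_n$, and do not quantify the error at the customary value $a_n=256$. They also leave aside polynomial tails and unbounded supports other than $\R^d$.

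\section{Proofs}

We write $Q(\bx,r)$ for the closed cube with center $\bx$ and half side $r$, and we put $q=1-1/(4d)$. For a random variable, $\|\cdot\|_r$ is the $\mathbb L^r$ norm. We often use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\|Z-Z'\|_r\leq(\|Z\|_{2r}+\|Z'\|_{2r})\,\P[Z\neq Z']^{1/(2r)} .
\end{equation}

\subsection{Proof of Lemma \ref{lem:g}}

Call $(\bx,K)$ \emph{$(\delta,\Lambda)$-regular} if $Q(\bx,\delta)\subset K\subset Q(\bx,\Lambda\delta)$. Any interior point of a bounded set has this property for some $\delta$ and $\Lambda$. In this subsection, $(\bx,K)$ is $(\delta,\Lambda)$-regular, and $C,\eta>0$ are constants that depend only on $d$ and $\Lambda$ and may change from line to line.

For a box $B$ around $\bx$, let $w_j^-,w_j^+$ be the distances from $\bx$ to its two faces in direction $j$. The side lengths are $\ell_j=w_j^-+w_j^+$, and the relative position of $\bx$ is given by $u_j=w_j^-/\ell_j$. Define
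\[
\Phi(B)=\sum_{j=1}^d\log(w_j^-w_j^+),\qquad\chi(u)=-\sum_{j=1}^d\log\big(u_j(1-u_j)\big),
\]
so that
\begin{equation}\label{eq:vol}
2\log\vol(B)=\Phi(B)+\chi(u).
\end{equation}
The quantities attached to $B_t$ are written $w_j^\pm(t)$, $\ell(t)$ and $u(t)$.

Step $t$ consists of two moves. The cut first reduces $B_{t-1}$ to a closed box $B_t'$ containing $\bx$. Then $B_t'$ is \emph{tightened} to $B_t$. Put $E_t=\Phi(B_{t-1})-\Phi(B_t')$ and
\[
\Gamma_t=\sum_{i\leq t}E_i,\qquad\Gamma_{t,j}=\sum_{i\leq t}E_i\one_{J_i=j},\qquad D_t=\sum_{i\leq t}\big(\Phi(B_i')-\Phi(B_i)\big).
\]
Hence $\Phi(B_t)=\Phi(B_0)-\Gamma_t-D_t$.

\begin{lemma}\label{lem:path}
\begin{enumerate}
\item[(i)] The variables $J_1,E_1,J_2,E_2,\dots$ are independent, and each $E_t$ is standard exponential.
\item[(ii)] The sequence $D_t$ is nondecreasing and $0\leq D_t\leq2d\log\Lambda$. Moreover,
\begin{gather*}
0\leq\log\big(w_j^-(t)w_j^+(t)/\delta^2\big)+\Gamma_{t,j}\leq2\log\Lambda,\\
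w_j^\pm(t)\geq\delta e^{-\Gamma_t},\qquad\vol\big(A_t\cap Q(\bx,\delta)\big)\geq\delta^de^{-\Gamma_t/2}.
\end{gather*}
\item[(iii)] We have $\E[\diam B_t]\leq2d\Lambda\delta q^t$. If $\diam B_t<\delta$, then $B_t$ is the closure of $A_t$, no further tightening occurs, and the path continues as the $B_t$-path of $\bx$.
\item[(iv)] Let $\varepsilon\leq1/(2\Lambda)$. With probability at least $1-2\varepsilon t$, we have $u(i)\in[\varepsilon,1-\varepsilon]^d$ for all $i\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition on the past, on $J_t$, and on the side of $\bx$ on which the cut falls. The cut multiplies the corresponding distance by a uniform variable on $[0,1]$ and leaves the other distances unchanged. Thus $E_t$ is conditionally standard exponential.

(ii) Since $Q(\bx,\delta)\subset K$, we have $Q(\bx,\delta)\cap B_t'\subset B_t\subset B_t'$. Tightening therefore replaces each distance $w$ by a value in $[\min(w,\delta),w]$. Distances never increase, so the total loss of $\log w$ due to tightening is at most $\log(w(0)/\delta)\leq\log\Lambda$, for each of the $2d$ faces. This proves the bound on $D_t$ and the first display.

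Next, the sum of $\log(\min(w,\delta)/\delta)$ over the $2d$ faces starts at $0$, is not affected by tightening, and decreases by at most $E_t$ at the $t$-th cut. It is thus at least $-\Gamma_t$. Its terms are nonpositive, whence $w_j^\pm(t)\geq\delta e^{-\Gamma_t}$. The $j$-th side of $A_t\cap Q(\bx,\delta)$ has length $\min(w_j^-,\delta)+\min(w_j^+,\delta)$, which exceeds the geometric mean of these two numbers. The bound on the volume follows.

(iii) With probability $1/d$, the $j$-th side is cut and its length is multiplied by at most $\max(V,1-V)$, where $V$ is uniform. This factor has mean $3/4$, so $\E[\ell_j(t)]\leq2\Lambda\delta q^t$. If $\diam B_t<\delta$, then $A_t\cap Q(\bx,\delta)\subset B_t$ forces $A_t\subset Q(\bx,\delta)\subset K$.

(iv) A cut in direction $j$ falls within $\varepsilon\ell_j$ of $x_j$ with probability at most $2\varepsilon$. As long as this does not happen, the inequalities $w_j^\pm\geq\varepsilon\ell_j$ are preserved by the cuts. They hold initially and are preserved by tightening because $\delta\geq\varepsilon\ell_j$.
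\end{proof}

\begin{lemma}\label{lem:mix}
\begin{enumerate}
\item[(i)] For every $t$, one can construct a uniform vector $U$ on $[0,1]^d$, independent of $\ell(t)$, such that $\P[u(t)\neq U]\leq Ce^{-\eta t}$.
\item[(ii)] The limit \eqref{eq:g} equals $\Phi(B_0)-\E[D_\infty]+2d$. Furthermore, $|g(\bx,K)-2d\log\delta|\leq C$ and
\begin{gather*}
\big|t+2\E[\log\vol B_t]-g(\bx,K)\big|\leq Ce^{-\eta t},\\
\big\|2\log\vol B_t+\Gamma_t-2d\log\delta\big\|_4\leq C .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to bound the total variation distance between the law of $(\ell(t),u(t))$ and the product of the law of $\ell(t)$ with the uniform law.

Suppose first that $K$ is a box containing $Q(\bx,\delta)$, with sides at most $\bar\ell$. Let $\theta=(d\bar\ell q^t/\delta)^{1/3}$. We claim that the distance is at most $(4t+d+3)\theta$, and we may assume that $\theta\leq1/2$.

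Take $\|v\|\leq\theta\delta$. The pair $(\ell(t),u(t))$ has the same law for the $K$-path of $\bx+v$ as for the $(K-v)$-path of $\bx$. Couple the latter with the $K$-path of $\bx$, using the same coordinates and a maximal coupling of the cuts. While the cuts agree, two corresponding sides differ by at most $\theta\delta$ at each end. If they differ at all, then one end has never been cut, so the side of the $K$-path has length at least $\delta$. Each step therefore fails with probability at most $2\theta$. If no step fails and $\diam B_t<\delta$, then all faces have been cut and the two boxes coincide. The laws of $(\ell(t),u(t))$ for $\bx$ and for $\bx+v$ are thus within $2t\theta+\theta^3$.

Now let $v$ be uniform on $Q(0,\theta\delta)$, independent of the whole uniform tree of depth $t$ on $K$. Given the tree and the leaf of $\bx+v$, this point is uniform in its leaf whenever the leaf lies in $Q(\bx,\theta\delta)$. This inclusion holds unless the diameter of the leaf exceeds $\theta^2\delta$, which has probability at most $\theta$ by Markov's inequality, or $\bx+v$ is within $\theta^2\delta$ of the boundary of $Q(\bx,\theta\delta)$, which has probability at most $d\theta$. By the triangle inequality, the distance of interest is at most $2(2t\theta+\theta^3)+(d+1)\theta$, as claimed.

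For a general $K$, let $t_0=\lfloor t/(20d)\rfloor$. By Lemma \ref{lem:path} and Chernoff's bound, we have $\diam B_{t_0}<\delta$ and $\Gamma_{t_0}\leq t/(10d)$ with probability at least $1-Ce^{-\eta t}$. On this event, condition on the first $t_0$ steps. Apply the claim to the box $B_{t_0}$ and to $t-t_0$ steps, with $\bar\ell=\delta$ and with $\delta e^{-t/(10d)}$ in place of $\delta$. Then $\theta^3\leq de^{t/(10d)}q^{t-t_0}\leq de^{-t/(8d)}$. Averaging over the first $t_0$ steps gives (i).

(ii) By \eqref{eq:vol} and Lemma \ref{lem:path}(ii), $0\leq\chi(u(t))\leq2d\log(2\Lambda)+\Gamma_t$. The variable $\chi(U)$ has mean $2d$ and finite moments of all orders. So (i) and \eqref{eq:holder} give $\|\chi(u(t))-\chi(U)\|_4\leq Ce^{-\eta t}$. By Lemma \ref{lem:path}(ii)--(iii),
\begin{equation}\label{eq:Dtail}
0\leq\E[D_\infty-D_t]\leq2d\log\Lambda\ \P[\diam B_t\geq\delta]\leq Cq^t .
\end{equation}
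All the assertions now follow from $2\log\vol B_t=\Phi(B_0)-\Gamma_t-D_t+\chi(u(t))$ and $0\leq\Phi(B_0)-2d\log\delta\leq2d\log\Lambda$.
\end{proof}

\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item[(i)] There is a function $\omega$, depending only on $d$ and $\Lambda$ and tending to $0$ at $0$, such that $|g(\by,K)-g(\bx,K)|\leq\omega(\theta)$ whenever $\|\by-\bx\|\leq\theta\delta$ and $\theta\leq1/2$.
\item[(ii)] If $Q(\bx,\delta)\subset K_1\subset K_2\subset\dots\subset K$ and $\bigcup_mK_m$ is dense in $K$, then $g(\bx,K_m)\to g(\bx,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pair $(\by,K)$ is $(\delta/2,2\Lambda+1)$-regular. Run the two paths with the same cuts until $\bx$ and $\by$ are separated. On the event $\{e^{-\Gamma_t}\geq\sqrt\theta\}$, all the faces of $B_i$ and $B_i'$, $i\leq t$, are at distance at least $\delta\sqrt\theta$ from $\bx$. The two points are then still connected at depth $t$, and on each of these boxes their values of $\Phi$ differ by at most $C\sqrt\theta$. Since $D_t$ is bounded for both paths, Lemma \ref{lem:mix}(ii) and \eqref{eq:Dtail} give
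\[
|g(\by,K)-g(\bx,K)|\leq C\big(q^t+(t+1)\sqrt\theta+\P[e^{-\Gamma_t}<\sqrt\theta]\big).
\]
We let $\omega(\theta)$ be the infimum over $t$ of the right-hand side.

(ii) For every open box $A$ containing $\bx$, the smallest closed box containing $K_m\cap A$ increases to the one for $K\cap A$. Fix $t$. The joint density of the first $t$ coordinates and cuts under the $K_m$-path therefore converges almost everywhere to that under the $K$-path. Where the limiting density is positive, $D_t$, viewed as a function of these cuts, also converges almost everywhere, and it is uniformly bounded. By Scheff\'e's lemma, $\E[D_t]$ converges, and so does $\Phi(B_0)$. We conclude with \eqref{eq:Dtail}, which is uniform in $m$.
\end{proof}

Lemma \ref{lem:g} follows from Lemmas \ref{lem:mix}(ii) and \ref{lem:cont}(i), since $D_\infty\geq0$, and $D_\infty=0$ when $K$ is a box.

\subsection{Comparison of a tree with a $K$-path}\label{sec:comp}

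Assume (H1) or (H2) and fix $\bx\in S^\circ$. We write $a=a_n$, $L=\log a$ and $h=h_n(\bx,\Theta)$, and $N(A)$ denotes the number of points of $\cX$ in $A$. From now on, $n$ is large, and constants may depend on $f$ and $\bx$. Let $\beta\in(0,1]$ be a H\"older exponent of $f$ near $\bx$, and set
\[
k=\lceil(2-4\xi)L\rceil,\qquad
\xi=\begin{cases}(2-1/\log2)/4&\text{for height-limited trees},\\ \beta/(32d)&\text{for fully grown trees}.\end{cases}
\]
In the first case, $k$ is the height limit. In both cases, $\xi>0$ and $k\geq1.4L$.

\paragraph{Filling a window.}
We choose a box $W$ and a set $W^*\supset W$ as follows.
\begin{itemize}
\item Under (H1), $W=Q(\bx,\delta)\subset S^\circ$ for a fixed $\delta$, and $W^*=S$. The constant $\Lambda$ is such that $S\subset Q(\bx,\Lambda\delta)$.
\item Under (H2), $W=Q(0,2\delta)$ with $(2\delta)^p=\xi L/(4b)$, and $W^*=Q(0,(\Lambda-1)\delta)$. The constant $\Lambda\geq3$ is so large that $\nu(W^*)\geq1-a^{-10}$.
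\end{itemize}
In both cases, $Q(\bx,\delta)\subset W\subset W^*\subset Q(\bx,\Lambda\delta)$ and $f\geq a^{-\xi/2}$ on $W$. Also, $\delta$ and $\nu(W)$ are bounded away from zero, and $\log\delta=O(\log L)$. Define
\[
K=\cX\cup W,\qquad\Omega_0=\{\cX\subset W^*\},
\]
and consider the $K$-path of $\bx$. On $\Omega_0$, the pair $(\bx,K)$ is $(\delta,\Lambda)$-regular. Lemma \ref{lem:path}(i) holds given the data, whether or not $\Omega_0$ occurs.

Let $\cG$ be generated by the labels and positions of the points of $\cX$ outside $W$. Both $K$ and $\Omega_0$ are $\cG$-measurable. This is the purpose of the construction: \emph{given $\cG$, the $N(W)$ points in $W$ are i.i.d.\ with density $f\one_W/\nu(W)$, and they are independent of the $K$-path.}

Let $\Omega$ be the event that $\Omega_0$ holds and that
\begin{equation}\label{eq:vc}
|N(A)-a\nu(A)|\leq L\sqrt{a\nu(A)}+L^2\qquad\text{for all boxes }A .
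\end{equation}
The relative deviation inequalities of Vapnik and Chervonenkis (Boucheron et al., 2005, Theorem 5.1) state that each of
\[
\sup_A\frac{a\nu(A)-N(A)}{\sqrt{a\nu(A)}},\qquad\sup_A\frac{N(A)-a\nu(A)}{\sqrt{N(A)}}
\]
exceeds $L$ with probability at most $4(2a+1)^{2d}e^{-L^2/4}$. Hence $\P[\Omega^c]=O(a^{-9})$. On $\Omega$, every box with $a\nu(A)\geq4L^2$ holds a point of $\cX$.

\paragraph{The coupling.}
Suppose that the isolation tree has followed the $K$-path up to $A_t$. We give it the coordinate $J_{t+1}$. It takes the cut of the $K$-path if this cut lies in the range of $\cX\cap A_t$ along $J_{t+1}$. Otherwise, or if $N(A_t)<2$, the step \emph{fails} and the tree continues with its own randomness. The range is contained in the side of $B_t$, so the tree has the correct law.

On $\Omega$, if $f\geq f_*$ on $A_t\cap W$, then, given the data and the past, the step fails with probability at most
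\begin{equation}\label{eq:step}
\frac{8L^2}{af_*\vol(A_t\cap W)} .
\end{equation}
Indeed, suppose that this number is less than one, and call it $2\vartheta$. In direction $J_{t+1}$, the two end slabs of $A_t\cap W$ of relative width $\vartheta$ are disjoint, and each holds a point of $\cX$. The side of $B_t$ is the convex hull of the range of the data and of the side of $A_t\cap W$. The range thus misses at most a fraction $2\vartheta$ of it.

\paragraph{Down to depth $k$.}
Put $\varepsilon=a^{-\xi/(4d)}$ and
\[
F=\Omega_0\cap\big\{|\Gamma_k-k|\leq\xi L,\ \ \diam B_k\leq a^{-1/(8d)},\ \ u(k)\in[\varepsilon,1-\varepsilon]^d\big\}.
\]
By Lemma \ref{lem:path} and Chernoff's bound, $\P[F^c]=O(a^{-\eta})$ for some $\eta>0$. As long as $\Gamma_t\leq k+\xi L$, Lemma \ref{lem:path}(ii) shows that $a\vol(A_t\cap W)$ is at least a constant times $a^{3\xi/2}$, so that \eqref{eq:step} is $O(L^2a^{-\xi})$. Therefore, after decreasing $\eta$ if necessary,
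\begin{equation}\label{eq:follow}
\P[\text{one of the first $k$ steps fails}]=O(a^{-\eta}).
\end{equation}
On $F$, the box $B_k\subset W$ is the closure of $A_k$. By \eqref{eq:vol}, Lemma \ref{lem:path}(ii) and the H\"older condition,
\begin{equation}\label{eq:local}
a^{\xi}\leq a\vol A_k\leq a^{3\xi},\qquad\sup_{A_k}|f-f(\bx)|=O(a^{-\beta/(8d)}).
\end{equation}
On $F\cap\Omega$, \eqref{eq:vc} then gives $N(A_k)=(1+o(1))\,af(\bx)\vol B_k$, uniformly. We also have $0\leq c(N(A_k))\leq2L$, and $\|\one_{\Omega_0}\log\vol B_k\|_4=O(L)$ by Lemma \ref{lem:mix}(ii). The complement of $F\cap\Omega$ is thus negligible by \eqref{eq:holder}, and
\begin{equation}\label{eq:count}
c(N(A_k))=c(a)+2\log f(\bx)+2\,\one_{\Omega_0}\log\vol B_k+o(1)\qquad\text{in }\mathbb L^2 .
\end{equation}
For height-limited trees, $h=O(L)$, and \eqref{eq:follow} gives
\begin{equation}\label{eq:limited}
h=k+c(N(A_k))+o(1)\qquad\text{in }\mathbb L^2 .
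\end{equation}

\paragraph{Beyond depth $k$.}
Suppose now that the trees are fully grown. Let $\Delta_t$ be the depth of $\bx$ in a fully grown tree built on $\cX\cap A_t$. When no step has failed up to time $t$, we take this tree to be the actual subtree, so that $h=t+\Delta_t$. By Technical Lemma \ref{tl:moment}, $h$ and $\Delta_t$ have $\mathbb L^4$ norm $O(L)$. This remains true when $t$ is a stopping time of the path.

Put $k'=\lfloor2L\rfloor$ and $k''=\lceil3L\rceil$. Let $T$ be the first $t\in[k,k'']$ such that $a\vol B_t\leq L^{20}$, with $T=k''$ if there is none. Let $F'$ be the event that $F$ holds and that, for all $j$,
\begin{align*}
&u(t)\in[L^{-10},1-L^{-10}]^d\ \text{ and }\ |\Gamma_{t,j}-t/d|\leq L^{0.6}&&\text{for }t\leq k'',\\
&|\Gamma_{t,j}-\Gamma_{k',j}-(t-k')/d|\leq L^{0.4}&&\text{for }|t-k'|\leq L^{0.7}.
\end{align*}
This event depends only on $\cG$ and the path. By Lemma \ref{lem:path}(iv) and Bernstein's inequality, its complement has probability $O(L^{-9})$. On $F'$, Lemma \ref{lem:path}(ii) gives
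\begin{equation}\label{eq:sides}
2\log\ell_j(t)=-\Gamma_{t,j}+O(\log L),\qquad t\leq k''.
\end{equation}
So $2\log\vol B_t=-t+O(L^{0.6})$, and hence $|T-k'|\leq L^{0.7}$. The $T$-th cut leaves one face in direction $J_T$ untouched, so it multiplies the volume by at least $L^{-10}$. Thus $L^{10}\leq a\vol B_T\leq L^{20}$. By \eqref{eq:sides}, $\Gamma_T=2L+O(\log L)$, and therefore
\begin{equation}\label{eq:T}
T=2L-(\Gamma_{k'}-k')+O(L^{0.4})\qquad\text{on }F'.
\end{equation}

On $F$ and for $k\leq t<T$, we may take $f_*=f(\bx)/2$ in \eqref{eq:step}, which is then $O(L^{-18})$. So $h=(T+\Delta_T)\one_{F'}$ outside an event of probability $O(L^{-9})$. By \eqref{eq:holder},
\begin{equation}\label{eq:full}
h=(T+\Delta_T)\one_{F'}+o(1)\qquad\text{in }\mathbb L^2 .
\end{equation}
Finally, condition on $\cG$ and the path, on $F'$. The cell $A_T$ holds a binomial number of points, with mean $O(L^{20})$. Once $A_T$ is rescaled to the unit cube, these points are i.i.d.\ with density at most $3$. The algorithm is invariant under coordinatewise affine maps, so Technical Lemma \ref{tl:moment} yields
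\begin{equation}\label{eq:rest}
\E[\Delta_T^4\mid\cG,\text{path}]=O(\log^4L)\qquad\text{on }F'.
\end{equation}

\subsection{Proof of Theorem \ref{th:finite}}

Given $\cD_n$, the trees are i.i.d. As in Scornet (2016, Theorem 3.3), the mean square error is therefore $\|h-\E[h\mid\cD_n]\|_2^2/M$.

For height-limited trees, \eqref{eq:count}, \eqref{eq:limited} and Lemma \ref{lem:mix}(ii) show that $h$ is the sum of a deterministic term, of $-(\Gamma_k-k)$, and of a remainder bounded in $\mathbb L^2$. For fully grown trees, \eqref{eq:T}, \eqref{eq:full} and \eqref{eq:rest} give the same decomposition with $k'$ in place of $k$ and a remainder of norm $O(L^{0.4})$. Given $\cD_n$, the variable $\Gamma_t-t$ is centered with variance $t$. Hence $\|h-\E[h\mid\cD_n]\|_2=\sqrt{v_n}+O(L^{0.4})$ in both cases.

\subsection{Proof of Theorems \ref{th:compact} and \ref{th:tails} and of Corollary \ref{cor:incons}}

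Both theorems rest on the following expansion, in which $K$ and $\Omega_0$ are those of Section \ref{sec:comp}.

\begin{proposition}\label{prop:exp}
Assume (H3) and one of (H1), (H2). Then, in $\mathbb L^2$,
\[
H_{\infty,n}(\bx)=c(a)+\kappa+2\log f(\bx)+\E\big[g(\bx,K)\one_{\Omega_0}\mid\cD_n\big]+o(1).
\]
\end{proposition}

\begin{proof}
Let $\Psi=c(a)+2\log f(\bx)+g(\bx,K)\one_{\Omega_0}$, which is $\cG$-measurable, and let
\[
\zeta=\E[h\mid\cX]-\kappa-\Psi .
\]
We must show that $\E[\zeta\mid\cD_n]\to0$ in $\mathbb L^2$. By \eqref{eq:count} and Lemma \ref{lem:mix}(ii),
\begin{equation}\label{eq:psi}
\E\big[k+c(N(A_k))\mid\cX\big]=\Psi+o(1)\qquad\text{in }\mathbb L^2 .
\end{equation}
For height-limited trees, \eqref{eq:limited} then gives $\|\zeta\|_2\to0$, and Jensen's inequality concludes. We now consider fully grown trees.

\medskip\noindent\emph{Step 1: $\E[\zeta\mid\cG]\to0$ in $\mathbb L^2$.}
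We make several replacements, each of which acts on an event of probability $O(a^{-\eta})$. All the depths involved have $\mathbb L^4$ norm $O(L)$ by Technical Lemma \ref{tl:moment}. So, by \eqref{eq:holder}, each replacement costs $o(1)$ in $\mathbb L^2$.

First, by \eqref{eq:follow}, we replace $h$ by $k+\Delta_k$. Next, condition on $\cG$ and the path, on $F$. Each of the $N(W)$ points of $W$ falls in $A_k$ according to the density $f/\nu(W)$. Replace this density on $A_k$ by the constant $f(\bx)/\nu(W)$. By \eqref{eq:local}, this changes the law of $\cX\cap A_k$ by $O(a^{3\xi-\beta/(8d)})=O(a^{-\xi})$ in total variation. After rescaling, $\Delta_k$ is thus replaced by the depth of $u(k)$ in a fully grown tree built on $N'$ uniform points of $[0,1]^d$. Here $N'$ is binomial with parameters $N(W)$ and $\min(1,f(\bx)\vol B_k/\nu(W))$, and $\P[N'\neq N(A_k)]=O(a^{-\eta})$. We use this description off $F$ as well.

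Given $\cG$, the law of $N'$ and of these points depends on the path only through $\ell(k)$. By Lemma \ref{lem:mix}(i), applied given $\cG$ on $\Omega_0$, we may therefore replace $u(k)$ by a uniform vector independent of them. The resulting depth has conditional mean $\mu_{N'}$, in the notation of Technical Lemma \ref{tl:mean}. We replace $\mu_{N'}$ by $\mu_{N(A_k)}$, which equals $c(N(A_k))+\kappa_d+o(1)$ uniformly on $F\cap\Omega$. Altogether,
\[
\E[h\mid\cG]=\kappa_d+\E\big[k+c(N(A_k))\mid\cG\big]+o(1)\qquad\text{in }\mathbb L^2,
\]
and \eqref{eq:psi} completes this step.

\medskip\noindent\emph{Step 2: the fluctuations given $\cG$.}
Let $\rho=\one_{F'}\E[\Delta_T\mid\cX,\text{path}]$ and $\bar\rho=\E[\rho\mid\cX]$. The variable $\E[T\one_{F'}\mid\cX]$ is $\cG$-measurable. So \eqref{eq:full} and Step 1 give
\[
\zeta=\bar\rho-\E[\bar\rho\mid\cG]+o(1)\qquad\text{in }\mathbb L^2 .
\]
Run a second $K$-path, independent of the first given $\cX$, and mark its attributes with a tilde. Given $\cG$, both paths are independent of the points in $W$. Hence
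\begin{equation}\label{eq:cov}
\E\big[(\bar\rho-\E[\bar\rho\mid\cG])^2\big]=\E\big[\Cov(\rho,\tilde\rho\mid\cG,\text{both paths})\big].
\end{equation}
The covariance is zero off $F'\cap\tilde F'$, and it is always $O(\log^2L)$ by \eqref{eq:rest}.

If $d=1$, it follows that $\E[\zeta^2]=O(\log^2L)$. Now $\E[\zeta\mid\cD_n]$ is a $U$-statistic of order $a$ with kernel $\zeta$, so its variance is at most $(a/n)\operatorname{Var}(\zeta)$ (Hoeffding, 1948, Theorem 5.2). This tends to zero by (H3), and the mean tends to zero by Step 1.

Let $d\geq2$. It remains to prove that \eqref{eq:cov} tends to zero, since then $\|\zeta\|_2\to0$. We work on $F'\cap\tilde F'$ and write $A=A_T$ and $\tilde A=\tilde A_{\tilde T}$. Given $\cG$ and the paths, $\rho$ is a function of $\cX\cap A$, and $\tilde\rho$ is a function of $\cX\cap\tilde A$.

Suppose first that $a\vol(A\cap\tilde A)\leq1/L$. A binomial law with parameters $m$ and $\pi$ is within $m\pi^2$ of the Poisson law with the same mean, in total variation. So the points in $A\cup\tilde A$ are within $O(L^{40}/a)$ of a Poisson process. This process is independent on disjoint sets, and it has a point in $A\cap\tilde A$ with probability $O(1/L)$. The joint law of $(\cX\cap A,\cX\cap\tilde A)$ is thus within $O(1/L)$ of the product of its marginals. By the Cauchy--Schwarz inequality and \eqref{eq:rest}, the covariance is $O(L^{-1/2}\log^2L)$.

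Suppose now that $a\vol(A\cap\tilde A)>1/L$. Both cells have volume at most $L^{20}/a$, so each side of $A\cap\tilde A$ is at least $L^{-21}$ times the corresponding side of $A$, and of $\tilde A$. Therefore $\log\ell_j(T)-\log\tilde\ell_j(\tilde T)=O(\log L)$ for all $j$. Put $Y_t=\Gamma_{t,1}-\Gamma_{t,2}$. By \eqref{eq:sides} and the definition of $F'$,
\[
Y_{k'}-\tilde Y_{k'}=O(L^{0.4}).
\]
The left-hand side is a sum of $k'$ centered, nondegenerate i.i.d.\ variables with finite third moment. By the Berry--Esseen theorem, this second case has probability $O(L^{-0.1})$. Thus \eqref{eq:cov} is $O(L^{-0.1}\log^2L)$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compact}]
Under (H1), $W$ is fixed and $\Omega_0$ holds almost surely. The subsample is distributed as the first $a$ terms of an i.i.d.\ sequence with density $f$, and such a sequence is almost surely dense in $S$. By Lemma \ref{lem:cont}(ii) and the bound on $g$ in Lemma \ref{lem:mix}(ii), we have $\|g(\bx,K)-g(\bx,S)\|_2\to0$. Proposition \ref{prop:exp} and Jensen's inequality give the result.
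\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tails}]
Choose a H\"older exponent that is valid near both $\bx$ and $\by$. Then $W$, $K$ and $\Omega_0$ are the same for the two points. On $\Omega_0$, Lemma \ref{lem:cont}(i) gives
\[
|g(\bx,K)-g(\by,K)|\leq\omega(\|\bx-\by\|/\delta).
\]
This tends to zero because $\delta\to\infty$ while $\Lambda$ is fixed. The first assertion follows from Proposition \ref{prop:exp}. It implies that $\P[H_{\infty,n}(\bx)\geq H_{\infty,n}(\by)]\to0$ whenever $f(\bx)<f(\by)$, and dominated convergence gives $R(H_{\infty,n})\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:incons}]
Let $\tau=2\log f+g(\cdot,S)$. By Theorem \ref{th:compact} and Fatou's lemma,
\[
\liminf_nR(H_{\infty,n})\geq\P\big[f(\bX)<f(\bX'),\ \tau(\bX)>\tau(\bX')\big].
\]
(i) The set $S^\circ$ has points arbitrarily close to a face of the smallest box containing $S$. By Lemma \ref{lem:g}, $g(\cdot,S)$ is therefore unbounded from below. Choose $\by,\bz\in S^\circ$ such that $g(\by,S)>g(\bz,S)+2$. Take $f$ proportional on $S$ to $1+\psi$, where $\psi$ is smooth, $0\leq\psi\leq1$, $\psi(\by)=0$ and $\psi(\bz)=1$. Then $f(\by)<f(\bz)$ and $\tau(\by)-\tau(\bz)>2-2\log2>0$. By continuity, both inequalities persist on neighborhoods of $\by$ and $\bz$.

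(ii) Put $\pi(\bx)=\prod_jx_j(1-x_j)$. The density is a decreasing function of $\pi$. By Lemma \ref{lem:g}, $e^\tau$ is proportional to $\pi/(1+\pi)$, which is increasing. Since $\pi(\bX)$ has no atom, the probability above equals $1/2$.
\end{proof}

\subsection{Proofs of Technical Lemmas \ref{tl:moment} and \ref{tl:mean}}

\begin{techlemma}\label{tl:moment}
Consider $N\geq2$ i.i.d.\ points in $\R^d$ whose density is bounded by $\gamma$, and whose norm exceeds $N$ with probability at most $\gamma N^{-5}$. Build a fully grown tree on a subset of them, which may depend on the points. The depth of any given query point has a fourth moment at most $C\log^4N$, where $C$ depends only on $d$ and $\gamma$.
\end{techlemma}

\begin{proof}
The depth is always less than $N$. Outside an event of probability at most $\gamma N^{-4}+\gamma N^2(2N^{-6})^d=O(N^{-4})$, all points have norm at most $N$ and their mutual distances are at least $N^{-6}$. Fix such a configuration. As in Lemma \ref{lem:path}(iii), the set of points in the node reached after $t$ cuts has expected diameter at most $2dNq^t$, the diameter being zero once a leaf is reached. The depth exceeds $t$ only if this diameter is at least $N^{-6}$, which has probability at most $2dN^7q^t$. Summing this tail bound gives the result.
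\end{proof}

\begin{techlemma}\label{tl:mean}
Let $\mu_N$ be the expected depth of an independent uniform query point in a fully grown tree built on $N$ uniform points of $[0,1]^d$, with $\mu_0=\mu_1=0$. Then $\mu_N-c(N)$ converges to a finite limit $\kappa_d$.
\end{techlemma}

\begin{proof}
Let $N\geq2$, and replace the first cut by a uniform cut on $[0,1]$. The two cuts can be made equal with probability $1-2/(N+1)$, which is the expected range of the data. By Technical Lemma \ref{tl:moment} and the Cauchy--Schwarz inequality, the replacement changes the expected depth by $O(N^{-1/2}\log N)$.

After the new cut, the child containing the query has a relative length with density $2v$ on $[0,1]$. It holds $i$ points with probability
\[
\int_0^12v\binom Niv^i(1-v)^{N-i}\,\mathrm dv=\frac{2(i+1)}{(N+1)(N+2)} .
\]
Given the child and $i$, these points and the query are independent and uniform in it. We obtain a recurrence of the classical Quicksort type,
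\[
\mu_N=1+\bar\mu_N+e_N,\qquad\bar\mu_N=\sum_{i=0}^N\frac{2(i+1)\mu_i}{(N+1)(N+2)},
\]
where $e_N=O(N^{-1/2}\log N)$. Since $(N+2)\bar\mu_N=N\bar\mu_{N-1}+2\mu_N$, this gives
\[
\bar\mu_N-\bar\mu_{N-1}=\frac{2(1+e_N)}N .
\]
The series $\sum_Ne_N/N$ converges. Hence $\bar\mu_N-c(N)$ converges, and so does $\mu_N-c(N)$.
\end{proof}

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item L.~Arnould, C.~Boyer, and E.~Scornet. Is interpolation benign for random forest regression? In \emph{International Conference on Artificial Intelligence and Statistics}, 2023.
\item S.~Boucheron, O.~Bousquet, and G.~Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 9:323--375, 2005.
\item S.~Buschj\"ager, P.-J.~Honysz, and K.~Morik. Randomized outlier detection with trees. \emph{International Journal of Data Science and Analytics}, 13:91--104, 2022.
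\item S.~Cl\'emen\c{c}on and A.~Thomas. Mass volume curves and anomaly ranking. \emph{Electronic Journal of Statistics}, 12:2806--2872, 2018.
\item S.~Hariri, M.~Carrasco Kind, and R.~J.~Brunner. Extended isolation forest. \emph{IEEE Transactions on Knowledge and Data Engineering}, 33:1479--1489, 2021.
\item W.~Hoeffding. A class of statistics with asymptotically normal distribution. \emph{The Annals of Mathematical Statistics}, 19:293--325, 1948.
\item S.~Jain, A.~Seth, and Y.~Tomar. Corrected mean depths and pairwise score fluctuations in isolation trees. arXiv:2611.41656, 2026.
\item Y.~Lin and Y.~Jeon. Random forests and adaptive nearest neighbors. \emph{Journal of the American Statistical Association}, 101:578--590, 2006.
\item F.~T.~Liu, K.~M.~Ting, and Z.-H.~Zhou. Isolation forest. In \emph{Eighth IEEE International Conference on Data Mining}, pages 413--422, 2008.
\item F.~T.~Liu, K.~M.~Ting, and Z.-H.~Zhou. Isolation-based anomaly detection. \emph{ACM Transactions on Knowledge Discovery from Data}, 6(1), article 3, 2012.
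\item F.~A.~Morales, J.~M.~Ram\'irez, and E.~A.~Ramos. A mathematical assessment of the isolation random forest method for anomaly detection in big data. arXiv:2004.04512, 2020.
\item F.~Pedregosa et al. Scikit-learn: machine learning in Python. \emph{Journal of Machine Learning Research}, 12:2825--2830, 2011.
\item B.~Pelletier. On the statistical properties of the isolation forest anomaly detection method. \emph{Electronic Journal of Statistics}, 18:4322--4381, 2024.
\item E.~Scornet. On the asymptotics of random forests. \emph{Journal of Multivariate Analysis}, 146:72--83, 2016. arXiv:1409.2090.
\item Q.-C.~Zheng, S.-Q.~Zhang, S.-H.~Lyu, Y.~Jiang, and Z.-H.~Zhou. Theoretical investigation on inductive bias of isolation forest. In \emph{International Conference on Machine Learning}, 2026. arXiv:2505.12825.
\end{list}

\end{document}
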